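\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\sH}{\mathscr{H}}

\begin{document}
\title{Primitive local Galois representations and\\ self-adjoint additive polynomials}
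\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsushima attached a Weil group representation to an additive polynomial when the absolute ramification index is large, and gave a geometric criterion for its imprimitivity when $p$ is odd. We find the exact range in which such representations exist, and prove a criterion in this whole range for every $p$. We also show that every primitive representation of Swan conductor prime to $p$ comes from a self-adjoint additive polynomial, and determine which other primitive representations do.
\end{abstract}

\section{Introduction}
Fix a non-archimedean local field $F$ with residue field $\F_q$ of characteristic $p$, normalized valuation $v_F$ and Weil group $W_F$. Consider an additive polynomial $R(x)=\sum_{i=0}^e a_ix^{p^i}$ over $\F_q$ with $e\geq1$ and $a_e\neq0$, and a positive integer $m$ prime to $p$. We put
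\[
d_R:=\gcd\{p^i+1\mid a_i\neq0\},\quad \nu:=\frac{m}{d_R},\quad E_R(x):=R(x)^{p^e}+\sum_{i=0}^e(a_ix)^{p^{e-i}},
\]
and write $d_{R,m}$ for the denominator of $\nu$.

The curve $C_R\colon a^p-a=xR(x)$ has many automorphisms over an algebraic closure $\F$ of $\F_q$ (\cite{GV}). Together with the Frobenius, they give an action of a group
\[
\Gamma:=H_R\rtimes\sH,\qquad \sH:=\mu_{d_{R,m}}\rtimes\Z
\]
on its cohomology. Here $H_R$ is an extra-special $p$-group with center $Z=\F_p$, and $H_R/Z$ is the space $V_R$ of roots of $E_R$. For a non-trivial character $\psi$ of $Z$, the $\Gamma$-representation $\rho_{\psi,R}:=H^1_{\rm c}(C_{R,\F},\Ql)[\psi]$ has degree $p^e$ and is irreducible on $H_R$. A uniformizer of $F$ gives a tame surjection $\kappa_\nu\colon W_F\to\sH$ (see \eqref{kappa}). We say that a continuous homomorphism $\Theta\colon W_F\to\Gamma$ is \emph{of type $(R,m)$} if it lifts $\kappa_\nu$ and the upper numbering ramification groups satisfy
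\begin{equation}\label{type}
\Theta(W_F^v)=\begin{cases}H_R&\text{if }0<v\leq\nu,\\ Z&\text{if }\nu<v\leq(1+p^{-e})\nu,\\ \{1\}&\text{if }v>(1+p^{-e})\nu.\end{cases}
\end{equation}
Then $\tau_{\psi,\Theta}:=\rho_{\psi,R}\circ\Theta$ is irreducible of Swan conductor $(p^e+1)\nu$.

In \cite[\S3]{Ts}, Tsushima constructs a homomorphism of type $(R,m)$ by explicit equations when $v_F(p)$ is sufficiently large, and calls the resulting representation $\tau_{\psi,R,m}$. The case of Swan conductor one goes back to \cite{IT}. His main result \cite[Theorem 1.1]{Ts} says that, for $p\neq2$, this representation is imprimitive exactly when the condition (a) below holds. Quotients of $C_R$ and factorizations of additive polynomials for $p=2$ have since been used in \cite{ITT1} and \cite{ITT2} to compute Frobenius eigenvalues.

Our first aim is to remove the hypotheses on $p$ and on $v_F(p)$.

\begin{theorem}\label{main}
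Let $p$ and $F$ be arbitrary.
\begin{itemize}
\item[{\rm(1)}] A homomorphism of type $(R,m)$ exists if and only if
\begin{equation}\label{range}
(p-1)m<p\,d_R\,v_F(p).
\end{equation}
\item[{\rm(2)}] Let $\Theta$ be of type $(R,m)$. Then $\tau_{\psi,\Theta}$ is imprimitive if and only if at least one of the following holds.
\begin{itemize}
\item[{\rm(a)}] There are $\Delta\in\F_q[x]$ and additive polynomials $r,R_1$ over $\F_q$, with $d_{R,m}\mid d_{R_1}$ and with $r$ commuting with $\mu_{d_{R,m}}$, such that $(a,x)\mapsto(a-\Delta(x),r(x))$ is a finite \'etale morphism $C_R\to C_{R_1}$ of degree $>1$.
\item[{\rm(b)}] We have $p=2$ and $d_{R,m}=1$, and $E_R$ has a root in $\F_q^\times$.
\end{itemize}
\item[{\rm(3)}] If $q=2$, then for every $e\geq1$ some $(R,m)$ satisfies \eqref{range} and {\rm(b)} but not {\rm(a)}.
\end{itemize}
\end{theorem}

For instance, take $F=\mathbb{Q}_2$ and $R=x^2$. The congruences assumed in \cite[\S3.1]{Ts} force $m=1$, whereas \eqref{range} allows $m=1,3,5$. Our $\Theta$ is obtained by successive approximation. It is neither explicit nor unique.

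Our second aim is to extend the criterion beyond this family. We replace $R$ by $S_R:=R+R^*$, where $R^*$ is the adjoint of $R$, and allow any self-adjoint $S$ with the same symmetries. This leads to \emph{admissible pairs} $(S,\nu)$, for which (a) and (b) merge into one factorization property, \emph{decomposability} (Definition \ref{adm}). Each pair has a symplectic $W_F$-module $V_S$. A representation $\tau$ is \emph{associated} to the pair if its symplectic module $V_\tau$ in the sense of Koch \cite{K} is $V_S$ (Definition \ref{assoc}).

\begin{theorem}\label{main2}
Let $\tau$ be an irreducible smooth $W_F$-representation of degree $>1$.
\begin{itemize}
\item[{\rm(1)}] Assume $p\nmid\Sw(\tau)$, and put $\nu:=\Sw(\tau)/(\dim\tau+1)$. Then $\tau$ is primitive if and only if it is associated to an indecomposable pair $(S,\nu)$.

Unless $p=2$ and $\nu\in\Z$, this is equivalent to the following. There is $(R,m)$ with $m/d_R=\nu$, not satisfying {\rm(a)}, such that $\tau$ is projectively the pull-back of $\rho_{\psi,R}$ by a surjection $W_F\to\Gamma/Z$ lifting $\kappa_\nu$.
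\item[{\rm(2)}] Assume that $\tau$ is primitive, of any conductor. Let $k$ be the image of $\F_p[I_F]$ in $\End(V_\tau)$. Then $\tau$ is associated to an admissible pair if and only if either $k=\F_p$, or $k$ is a field and $\dim_kV_\tau$ is odd.
\end{itemize}
\end{theorem}

The condition in (2) can fail (Example \ref{tensor}). Corollary \ref{all} describes the modules of the remaining primitive representations.

The sections are arranged as follows. In \S\ref{s2}, we study self-adjoint polynomials. In \S\ref{s3}, we recover such a polynomial from the ramification of a representation. In \S\ref{s4}, we prove Theorem \ref{main}(1). In \S\ref{s5}, we translate factorizations into quotients of $C_R$ and finish the proofs.

\subsection*{Notation}
We write $q=p^f$, $\mu_d:=\mu_d(\F)$ and $\wp(z):=z^p-z$. If $F$ has characteristic $p$, then $v_F(p)=\infty$. Representations are over $\Ql$ with $\ell\neq p$. We regard $\F_p$ as the $p$-torsion of $\QZ$, and extend $\psi$ to a faithful character of $\QZ$. The inertia and wild inertia groups of $F$ are $I_F$ and $P_F$. A symplectic form is a non-degenerate alternating form with values in $\F_p$.

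Fix a uniformizer $\varpi$ of $F$ with compatible roots of order prime to $p$. Whenever we write $\nu=n/d$, the integers $n,d$ are positive, coprime and prime to $p$. Let $1\in\Z$ act on $\F$ by $x\mapsto x^{1/q}$, and let $\sigma\in W_F$ induce $n_\sigma\in\Z$ on the residue field. We have the surjection
\begin{equation}\label{kappa}
\kappa_\nu\colon W_F\to\sH:=\mu_d\rtimes\Z;\quad\sigma\mapsto\bigl(\overline{\sigma(\varpi^\nu)/\varpi^\nu},\,n_\sigma\bigr).
\end{equation}
The group $\sH$ acts on $\F$, with $\mu_d$ acting by multiplication. The resulting $W_F$-module is denoted by $\F(\nu)$.

\section{Self-adjoint polynomials and symplectic spaces}\label{s2}
Let $\Lambda$ be the ring of finite sums $A=\sum_{i=a}^bA_i\phi^i$ with $a,b\in\Z$ and $A_i\in\F$, where $\phi c=c^p\phi$. We put $A(x):=\sum A_ix^{p^i}$ and $A^*:=\sum\phi^{-i}A_i$.

If $A_aA_b\neq0$, then $A$ is surjective on $\F$ and $\dim_{\F_p}\Ker A=b-a$. Moreover, $\Ker A\subset\Ker A'$ implies $A'\in\Lambda A$ (see \cite[\S2]{ITT2}). Hence $A$ is determined by its kernel and either its top or its bottom term. For a finite subgroup $U\subset\F$, let $r_U\in\Lambda$ have kernel $U$ and top term $1$.

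We often use Moore's lemma: if $x_1,\dots,x_j\in\F$ are independent over $\F_p$ and $k$ runs over $j$ consecutive integers, the matrix $(x_i^{p^k})$ is invertible.

In $\F[x^{1/p^\infty},y^{1/p^\infty}]$, there is a unique $\langle x,y\rangle_A$ without constant term such that
\[
\wp\langle x,y\rangle_A=yA(x)-xA^*(y).
\]
It is additive in $x$, $y$ and $A$, vanishes for $A\in\F$, and is defined over the field generated by the coefficients of $A$. Uniqueness gives
\begin{equation}\label{rule}
\langle x,y\rangle_{A^*}=-\langle y,x\rangle_A,\qquad\langle x,y\rangle_{AB}=\langle B(x),y\rangle_A+\langle x,A^*(y)\rangle_B.
\end{equation}
By looking at the extreme positive exponents of a variable, we also see that
\begin{equation}\label{hom}
\text{a non-zero $\wp(z)$ is not homogeneous of degree one in $x$ or in $y$.}
\end{equation}

The pairing in the next lemma is that of \cite[\S4.14]{Go}.

\begin{lemma}\label{dual}
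Let $A_aA_b\neq0$. The pairing $\langle\ ,\ \rangle_A\colon\Ker A\times\Ker A^*\to\F_p$ is perfect. If $a<b$ and $(x_i),(y_i)$ are dual bases, then $\sum_iy_ix_i^{p^j}$ equals $0$ for $a<j<b$ and $A_b^{-1}$ for $j=b$.
\end{lemma}
\begin{proof}
For $0\neq y\in\Ker A^*$, the element $w_y:=\langle\,\cdot\,,y\rangle_A$ of $\Lambda$ satisfies $(\phi-1)w_y=yA$. So its exponents lie in $[a,b-1]$, and its top term is $(yA_b)^{1/p}\phi^{b-1}$. An element with exponents in this interval which kills $\Ker A$ is zero. This gives the first claim. It also gives $\sum_ix_i^{p^{j-1}}w_{y_i}=\phi^{j-1}$ for $a<j\leq b$. Comparing the coefficients of $\phi^{b-1}$, we obtain the second claim.
\end{proof}

For $S=S^*\neq0$, put $V_S:=\Ker S$ and $\omega_S:=\langle\ ,\ \rangle_S$. We can write $S=A+A^*+c$ with $c\in\F$, so $\omega_S$ is symplectic by \eqref{rule}. The next lemma is essentially contained in \cite[\S2]{ITT2}.

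\begin{lemma}\label{fact}
Let $0\neq r\in\Lambda$. Then $\Ker r$ is a totally isotropic subspace of $V_S$ if and only if $S=r^*S_1r$ with $S_1\in\Lambda$. In this case, $S_1$ is unique and self-adjoint, and
\[
\omega_S(x,y)=\langle x,S_1r(y)\rangle_r\qquad(x\in\Ker r,\ y\in V_S).
\]
If $\Ker r$ is Lagrangian, then $S_1\in\F^\times$.
\end{lemma}
\begin{proof}
Either condition implies $S=Cr=r^*C^*$ for some $C$. By \eqref{rule}, we have $\omega_S(x,y)=\langle x,C^*(y)\rangle_r$ for $x\in\Ker r$ and $y\in V_S$. Hence $(\Ker r)^\perp=\Ker C^*$ by Lemma \ref{dual}. This contains $\Ker r$ exactly when $C^*=S_1r$ for some $S_1$. The remaining claims hold because $\Lambda$ is a domain and a self-adjoint element with zero kernel is constant.
\end{proof}

\begin{lemma}\label{recog}
Let $V\subset\F$ be a subspace of dimension $2e>0$ with a symplectic form $\omega$. Take bases $(v_i),(v_i')$ with $\omega(v_i,v'_k)=\delta_{ik}$, and put $\Omega_j:=\sum_iv_i'v_i^{p^j}$. There is at most one self-adjoint $S$ with $(V_S,\omega_S)=(V,\omega)$. It exists in each of the following cases.
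\begin{itemize}
\item[{\rm(1)}] We have $\Omega_j=0$ for $0<j<e$. In this case, $\Omega_e\neq0$.
\item[{\rm(2)}] For every Lagrangian $L$, there is $\lambda_L\in\F^\times$ such that $\lambda_Lr_L(V)\subset\Ker r_L^*$ and $\omega(x,y)=\langle x,\lambda_Lr_L(y)\rangle_{r_L}$ on $L\times V$. In this case, $S=r_L^*\lambda_Lr_L$ for every $L$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{dual}, the top term of $S$ must be $\Omega_e^{-1}\phi^e$. This gives the uniqueness.

We treat (1). The $\Omega_j$ do not depend on the bases. A symplectic basis shows $\Omega_0=0$ and $\Omega_{-j}^{p^j}=-\Omega_j$. Thus $\Omega_j=0$ for $|j|<e$, and $\Omega_e\neq0$ by Moore's lemma. Let $S$ have kernel $V$ and top term $\Omega_e^{-1}\phi^e$. By Lemma \ref{dual} and Moore's lemma, the basis of $\Ker S^*$ dual to $(v_i)$ is $(v_i')$. Hence $\Ker S^*=V$ and $\langle\ ,\ \rangle_S=\omega$. By \eqref{rule}, also $\langle\ ,\ \rangle_{S^*}=\omega$. So $S^*$ has the same top term as $S$, and $S^*=S$.

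We treat (2). The element $S_L:=r_L^*\lambda_Lr_L$ has kernel $V$, and $\omega_{S_L}=\omega$ on $L\times V$. For $e=1$, this gives $\omega_{S_L}=\omega$. Let $e\geq2$ and $x'\in V$. Choose a non-zero $x\in L$ orthogonal to $x'$ for $\omega$, and a Lagrangian $L'$ containing both. Then $S_{L'}=uS_L=S_Lu$ for some $u\in\F^\times$. So $ux\in V$, and
\[
\omega_{S_L}(y,ux)=\omega_{S_{L'}}(y,x)=\omega(y,x)=\omega_{S_L}(y,x)\qquad(y\in V).
\]
Hence $u=1$, and $\omega_{S_L}(x',\cdot)=\omega_{S_{L'}}(x',\cdot)=\omega(x',\cdot)$.
\end{proof}

Put $S_R:=R+R^*$. Then $E_R=\phi^eS_R$, so that $V_R=V_{S_R}$. For $y\in V_R$, the polynomial $f_R(x,y)$ of \cite[\S2]{Ts} equals $\langle x,y\rangle_R$, as both vanish at $x=0$ and have the same image under $\wp$. Therefore
\begin{gather*}
H_R=\{(\beta,\gamma)\in V_R\times\F\mid\wp(\gamma)=\beta R(\beta)\},\\
(\beta,\gamma)(\beta',\gamma')=(\beta+\beta',\gamma+\gamma'+\langle\beta,\beta'\rangle_R).
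\end{gather*}
The commutator form is $\omega_{S_R}$. An element $\alpha\in\mu_{d_{R,m}}$ acts by $(\beta,\gamma)\mapsto(\alpha\beta,\gamma)$, and $\Z$ acts on both coordinates. For odd $p$, the group $H_R$ has exponent $p$. For $p=2$, we need the squares.

\begin{lemma}\label{square}
Let $p=2$ and $S_R=r^*\lambda r$ with $\lambda\in\F^\times$. Then $r^*(\lambda^{1/2})=0$. For $\beta\in\Ker r$, the square of $(\beta,\gamma)\in H_R$ is $\langle\beta,\lambda^{1/2}\rangle_r\in Z$.
\end{lemma}
\begin{proof}
Define $w$ by $w(x)^2=\langle x,x\rangle_R+\langle x,\lambda r(x)\rangle_r$. Then $\wp(w^2)=\lambda r(x)^2$, and hence $\wp(w+\langle x,\lambda^{1/2}\rangle_r)=r^*(\lambda^{1/2})x$. By \eqref{hom}, we get $r^*(\lambda^{1/2})=0$ and $w=\langle x,\lambda^{1/2}\rangle_r$. Thus $w(\beta)\in\F_2$, and $w(\beta)=w(\beta)^2=\langle\beta,\beta\rangle_R$.
\end{proof}

\begin{definition}\label{adm}
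Let $\nu=n/d$, and let $S\in\Lambda\setminus\F$ be self-adjoint.
\begin{itemize}
\item[{\rm(1)}] The pair $(S,\nu)$ is \emph{admissible} if $S$ has coefficients in $\F_q$ and $\alpha S\alpha=S$ for $\alpha\in\mu_d$.
\item[{\rm(2)}] An admissible pair is \emph{decomposable} if $S=r^*S_1r$, where $S_1\in\Lambda$ and $r\in\F_q[x]$ is a separable additive polynomial of degree $>1$ commuting with $\mu_d$.
\end{itemize}
\end{definition}

A symplectic module is \emph{completely anisotropic} if its only totally isotropic submodule is zero.

\begin{corollary}\label{aniso}
\begin{itemize}
\item[{\rm(1)}] The pair $(S,\nu)$ is admissible if and only if $W_F$ preserves $V_S\subset\F(\nu)$ and $\omega_S$.
\item[{\rm(2)}] An admissible pair is indecomposable if and only if $V_S$ is completely anisotropic.
\end{itemize}
\end{corollary}
\begin{proof}
For a unit $u\in\Lambda$, the map $u\colon V_{u^*Su}\to V_S$ is an isometry by \eqref{rule}. Taking $u=\phi^f$ and $u\in\mu_d$, we obtain (1) from the uniqueness in Lemma \ref{recog}. A finite subgroup $U\subset\F(\nu)$ is a submodule exactly when $\prod_{v\in U}(x-v)$ is defined over $\F_q$ and commutes with $\mu_d$. So (2) follows from Lemma \ref{fact}.
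\end{proof}

\section{Polynomial attached to a Galois representation}\label{s3}
In this section, we first collect formulas from local class field theory. We then use them to read off $S$ from a representation.

\subsection{Characters of inertia groups}
Let $K:=F^{\rm ur}(\pi)$ with $\pi=\varpi^{1/N}$ and $p\nmid N$. Let $E/K$ be a finite separable extension of $p$-power degree, with absolute Galois group $I_E$. Put $e_E^*:=p\,v_E(p)/(p-1)$. If $e_E^*$ is an integer, it is divisible by $p$.

Let $Y(E)$ be the group of continuous characters $I_E\to\QZ$, and $X(E)$ its $p$-torsion. The subgroups of characters of Swan conductor at most $a$ are $Y_a(E)$ and $X_a(E)$. For $x\in\mathfrak p_E^a$, let $[x]_a\in\F$ be the residue of $x^{[E:K]}/\pi^a$.

Each $\chi\in Y_a(E)$ extends to the Weil group of a local field $E_0\ni\pi$ with $E=E_0F^{\rm ur}$. Let $k$ be the residue field of $E_0$. We normalize class field theory so that uniformizers correspond to geometric Frobenius elements. For an integer $a\geq1$, define the leading coefficient of $\chi$ by
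\[
\chi(1+x)=\Tr_{k/\F_p}(\lc_a(\chi)[x]_a)\qquad(x\in\mathfrak p_{E_0}^a).
\]
It is independent of $E_0$, and gives $\lc_a\colon Y_a(E)/Y_{a-1}(E)\xrightarrow{\sim}\F$.

\begin{lemma}\label{pmult}
For $s\geq0$, let $a(s)$ be the largest integer $a$ with $\min\{pa,a+v_E(p)\}\leq s$. Thus $a(s)=\lfloor s/p\rfloor$ if $s<e_E^*$.
\begin{itemize}
\item[{\rm(1)}] We have $pY_s(E)=Y_{a(s)}(E)$. If $0<pa<e_E^*$ and $\chi\in Y_{pa}(E)$, then $\lc_a(p\chi)^p=\lc_{pa}(\chi)$.
\item[{\rm(2)}] We have $X(E)=X_{e_E^*}(E)$. For an integer $0<a<e_E^*$, the group $\lc_a(X_a(E))$ is $\F$ if $p\nmid a$, and zero otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
The $p$-th power map sends units of level $a$ to units of level $\min\{pa,a+v_E(p)\}$. On the graded pieces, it is a non-zero additive polynomial, equal to $x^p$ if $pa<e_E^*$. Its adjoint is surjective on $\F$, so (1) follows by induction on $a$. Units of level $>e_E^*$ are $p$-th powers. Together with (1), this gives (2).
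\end{proof}

Let $M/E$ be a Galois $p$-extension with group $G$ and uniformizer $\pi_M$. For $1\neq g\in G$, put
\[
i(g):=v_M(g\pi_M/\pi_M-1),\qquad\theta(g)=\theta_{M/E}(g):=[g\pi_M/\pi_M-1]_{i(g)},
\]
and let $\theta(1):=0$. We write $\chi^g(x):=\chi(gxg^{-1})$. If $M/E$ has a single break $n$, that is, $i(g)=n$ for all $g\neq1$, then $\theta$ embeds $G$ in $\F$. In this case, we put $r_{M/E}:=r_{\theta(G)}$.

\begin{lemma}\label{cft}
\begin{itemize}
\item[{\rm(1)}] Let $b\geq0$ and $\chi\in Y_{i(g)+b}(M)$. Then $\chi^g-\chi\in Y_b(M)$. If $b>0$, we have $\lc_b(\chi^g-\chi)=b\,\theta(g)\lc_{i(g)+b}(\chi)$.
\item[{\rm(2)}] Let $M/E$ have a single break $n$. For $a\leq n$, restriction maps $Y_a(E)$ onto $Y_a(M)$. It acts on $\lc_a$ as the identity if $a<n$, and as $r_{M/E}^*$ if $a=n$. If $M/K$ is also Galois with a single break, then $\theta_{E/K}=r_{M/E}\circ\theta_{M/K}$.
\item[{\rm(3)}] In the situation of {\rm(2)}, every $\xi\in\Hom(G,\F_p)$ satisfies $r_{M/E}^*(\lc_n\xi)=0$ and $\xi(g)=\langle\theta(g),\lc_n\xi\rangle_{r_{M/E}}$.
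\end{itemize}
\end{lemma}
\begin{proof}
The claim (1) follows from $[gx-x]_{i(g)+b}=b\,\theta(g)[x]_b$ for $x\in\mathfrak p_M^b$.

We show (2). For $x\in\mathfrak p_M^a$, the element $[\Nr_{M/E}(1+x)-1]_a$ equals $[x]_a$ if $a<n$, and $r_{M/E}([x]_n)$ if $a=n$. In degree $p$, this is \cite[V \S3, Proposition 5]{Se}. Applying the formula to $g\pi_M/\pi_M$ gives the relation between the maps $\theta$. The general case then follows by induction on the degree. Taking adjoints gives the claims on restriction.

We show (3). The first equality follows from (2). Take a totally ramified Galois model $M_0/E_0$ of $M/E$ with residue field $k$ and $\pi_M\in M_0$. Let $\varphi$ be the arithmetic Frobenius of $M/M_0$. Choose a unit $y$ of level $n$ in the completion of $M$ with $\varphi(y)/y=g\pi_M/\pi_M$. Dwork's theorem \cite[XIII \S5]{Se} says that $\Nr(y)\in E_0^\times$ corresponds to $g$ in our normalization.

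Put $z:=[y-1]_n$ and $w:=\langle\,\cdot\,,\lc_n\xi\rangle_{r_{M/E}}$. Then $z^{|k|}-z=\theta(g)$, and $w$ is defined over $k$. Hence
\[
\xi(g)=\Tr_{k/\F_p}(\wp w(z))=w(z)^{|k|}-w(z)=w(\theta(g)).\qedhere
\]
\end{proof}

\subsection{Swan conductor prime to $p$}
\begin{definition}\label{assoc}
A smooth $W_F$-representation $\tau$ of degree $>1$ is \emph{of Heisenberg type} if $\tau|_{P_F}$ is irreducible and its projective image $V_\tau$ is elementary abelian. The commutators $\psi(\omega_\tau(x,y))$ then make $V_\tau$ a symplectic $W_F/P_F$-module of order $(\dim\tau)^2$. We say that such a $\tau$ is \emph{associated} to an admissible pair $(S,\nu)$ if $(V_\tau,\omega_\tau)\simeq(V_S,\omega_S)$ as symplectic $W_F$-modules.
\end{definition}

\begin{theorem}[{\cite[\S4]{K}; see also \cite[\S3]{BH2}}]\label{koch}
An irreducible smooth $W_F$-representation $\tau$ of degree $>1$ is primitive if and only if it is of Heisenberg type and $V_\tau$ is completely anisotropic.
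\end{theorem}

\begin{lemma}\label{proj}
Let $\nu=m/d_R$. Then $\tau$ is associated to $(S_R,\nu)$ if and only if it is projectively the pull-back of $\rho_{\psi,R}$ by a surjection $W_F\to\Gamma/Z$ lifting $\kappa_\nu$.
\end{lemma}
\begin{proof}
Such a surjection maps $P_F$ onto $V_R$, which gives one direction. Conversely, an irreducible projective representation of $V_R$ is determined by its commutator form. So we may assume $V_\tau=V_R$ inside $\mathrm{PGL}_{p^e}$. This subgroup is its own centralizer, by non-degeneracy and Schur's lemma. Hence $c(\sigma):=\tau(\sigma)\rho_{\psi,R}(\kappa_\nu(\sigma))^{-1}$ lies in $V_R$, and $(c,\kappa_\nu)$ is the required surjection.
\end{proof}

The first claim of the next proposition reflects the symmetry found by Bushnell and Henniart \cite[Theorems 1 and 3]{BH1}. We give a direct proof.

\begin{proposition}\label{read}
Let $\rho$ be an irreducible representation of $I_K$ of degree $p^e>1$, whose image is a finite $p$-group, with $p\nmid\Sw(\rho)$. Assume that its projective image $G=\Gal(M/K)$ is elementary abelian. Assume also that the commutator form $\omega$ is non-degenerate on the last non-trivial ramification group $G'$ of $G$.
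\begin{itemize}
\item[{\rm(1)}] The extension $M/K$ has a single break $n$, and $\Sw(\rho)=(p^e+1)n$.
\item[{\rm(2)}] The map $\theta_{M/K}$ is an isometry onto $(V_S,\omega_S)$ for a self-adjoint $S$.
\item[{\rm(3)}] Let $L\subset G$ be Lagrangian, $E:=M^L$ and $\rho=\Ind_{I_E}^{I_K}\psi\circ\chi$. Then $\Sw(\chi)=2n$, and $S=r_{M/E}^*\lambda r_{M/E}$ with $\lambda=-n\lc_{2n}(\chi)$.
\end{itemize}
\end{proposition}
\begin{proof}
Every Lagrangian $L$ gives an induction as in (3). For $1\neq g\in G/L$, the character $\chi^g-\chi=\omega(g,\cdot)|_L$ is non-zero. Hence $\Sw(\chi)>i(g)$, where $i(g)$ is computed in $E/K$. The conductor formula for induction reads
\begin{equation}\label{swan}
\Sw(\rho)=\Sw(\chi)+\sum_{1\neq g\in G/L}i(g).
\end{equation}
The $i(g)$ are congruent modulo $p$ (\cite[IV \S2, Proposition 11]{Se}). So $p\nmid\Sw(\chi)-i(g)$, and Lemma \ref{cft}(1) gives
\begin{equation}\label{sym}
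\Sw(\omega(g,\cdot)|_L)=\Sw(\chi)-i(g).
\end{equation}

Suppose $G=G'\perp G''$ with $G''\neq0$. Take $L=L'\oplus L''$ accordingly, and take $g'\in G'\setminus L'$ and $g''\in G''\setminus L''$. The last ramification groups of $L$ and $G/L$ are $L'$ and $G'/L'$. The character $\omega(g',\cdot)$ is non-zero on $L'$, while $\omega(g'',\cdot)$ vanishes there. By \eqref{sym}, we get $i(g')<i(g'')$. This contradicts the fact that $g'$ lies in the last ramification group of $G/L$.

Thus there is a single break $n$. Now \eqref{sym} gives $\Sw(\chi)=2n$, and \eqref{swan} gives (1). Put $\theta:=\theta_{M/K}$ and $r:=r_{M/E}$. By Lemma \ref{cft}(1) and (2), we have $\lc_n(\chi^g-\chi)=-\lambda r(\theta(g))$. By Lemma \ref{cft}(3), this lies in $\Ker r^*$, and
\[
\omega(x,g)=\langle\theta(x),\lambda r(\theta(g))\rangle_r\qquad(x\in L,\ g\in G).
\]
Since $L$ is arbitrary, Lemma \ref{recog}(2) gives (2) and (3).
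\end{proof}

\begin{corollary}\label{carayol}
A primitive $\tau$ of degree $>1$ with $p\nmid\Sw(\tau)$ is associated to an admissible pair $(S,\nu)$ with $\nu=\Sw(\tau)/(\dim\tau+1)$.
\end{corollary}
\begin{proof}
Choose $N$ so that the projective image of $I_K$ is $V_\tau$. A tame twist $\rho$ of $\tau|_{I_K}$ has a $p$-group as its image, and $\Sw(\rho)=N\Sw(\tau)$. The last ramification group is a submodule of $V_\tau$, so it is non-degenerate by Theorem \ref{koch}. Hence Proposition \ref{read} applies, and $n/N=\nu$. By its definition, $\theta\colon V_\tau\to\F(\nu)$ is $W_F$-equivariant. We conclude by Corollary \ref{aniso}(1).
\end{proof}

\subsection{Arbitrary conductor}
\begin{proposition}\label{cw}
Let $V\neq0$ be a completely anisotropic symplectic $W_F/P_F$-module, and let $k$ be the image of $\F_p[I_F]$ in $\End(V)$. Then $V$ is the module of an admissible pair if and only if either $k=\F_p$, or $k$ is a field and $\dim_kV$ is odd.
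\end{proposition}
\begin{proof}
Both conditions imply that $k$ is a field. Embed it in $\F$, and let $I_F$ act by the character of $\F(\nu)$, where $\nu=n/d$. Put $\dim_{\F_p}V=2e$ and $h:=\dim_kV$.

If $d\leq2$, then $k=\F_p$. If $d>2$, the adjoint involution of $k$ inverts $\mu_d$. So $k=\F_{p^{2t}}$ and $e=th$ for some $t$, and $d\mid p^j+1$ exactly when $j\equiv t\pmod{2t}$. If $V=V_S$, the top term of $S$ gives $d\mid p^e+1$. This proves the necessity.

For the converse, note that $\Hom_{W_F}(V,\F(\nu))$ has dimension $h$ over $\F_q$, by Galois descent for $\Hom_k(V,\F)$. For $\iota$ in this space, put $\Omega_j(\iota):=\sum_i\iota(v_i')\iota(v_i)^{p^j}$, where $(v_i),(v_i')$ are dual bases of $V$. Since $W_F$ permutes the pairs of dual bases, $\Omega_j(\iota)$ lies in $\F_q$, and vanishes unless $d\mid p^j+1$.

Thus fewer than $h/2$ of the equations $\Omega_j(\iota)=0$ with $0<j<e$ are non-trivial. Indeed, there are at most $e-1$ if $d\leq2$, and at most $(h-1)/2$ otherwise. Each consists of $f$ quadratic forms over $\F_p$ in $fh$ variables. The Chevalley--Warning theorem gives a solution $\iota\neq0$.

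By anisotropy, $V=\Ker\iota\perp W$ with $\dim W=2e'>0$. The $\Omega_j(\iota)$ are the invariants of $\iota(W)$ in Lemma \ref{recog}. That lemma gives $\Omega_{e'}(\iota)\neq0$, so $e'=e$. It then gives $V\simeq V_S$, and $(S,\nu)$ is admissible by Corollary \ref{aniso}(1).
\end{proof}

\begin{example}\label{tensor}
Let $F$ have characteristic $p$. The modules of $\tau_{\psi,x^p,1}$ and $\tau_{\psi,x^{p^2},1}$ are irreducible under $I_F$, of different dimensions. So the tensor product of these representations is primitive by Theorem \ref{koch}, and its algebra $k$ is not a field.
\end{example}

\begin{corollary}\label{all}
For every primitive $\tau$ of degree $>1$, the module $V_\tau$ becomes an orthogonal sum of modules of indecomposable pairs after adding finitely many modules $V_R$ with $R$ a monomial.
\end{corollary}
\begin{proof}
The module $V_\tau$ is an orthogonal sum of irreducible modules $V$. For each of them, $k$ is a field, because the Frobenius acts on tame inertia by a power of $p$ and so preserves its isotypic components. Suppose that $k=\F_{p^{2t}}$ and $\dim_kV$ is even. We add the $k$-line $V_R\subset\F(\nu)$ with $R=x^{p^t}$. The two summands are irreducible and non-isomorphic, so their sum is completely anisotropic. Now apply Proposition \ref{cw}.
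\end{proof}

\section{Existence in the full range}\label{s4}
In this section, we prove Theorem \ref{main}(1). Write $m/d_R=n/d$, and take $K=F^{\rm ur}(\varpi^{1/d})$. Then $I:=I_K$ is the kernel of $\kappa_\nu$, and $I^v=W_F^{v/d}$ for $v>0$. Let $I^{s+}$ be the closure of $\bigcup_{v>s}I^v$. We omit $K$ from $X_a(K)$, $Y_a(K)$ and $e_K^*$, and $a(s)$ refers to $K$. The inequality \eqref{range} reads $n<e^*$. We assume it in \S\ref{s41} and \S\ref{s42}.

We look for an $\sH$-invariant homomorphism $I\to V_R$ which lifts to $H_R$ with small ramification. We first filter the group containing the obstruction, and then remove the obstruction one step at a time.

\subsection{Filtration on the obstruction group}\label{s41}
Breaks of the form $n+b/p^j$, which occur below, are familiar from work of Abrashkin \cite{Ab} and Zink \cite{Zi} on nilpotent extensions. We do not use their results.

We regard $t=\sum\xi_i\otimes\eta_i\in X\otimes X$ as the cocycle $(g,g')\mapsto\sum\xi_i(g)\eta_i(g')$. For a continuous function $u\colon I\to\QZ$, put
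\[
Du(g,g'):=u(gg')-u(g)-u(g'),\qquad\partial u:=(Du,pu).
\]
Assume $Du\in X_n\otimes X_n$. Then $pu$ is a character. The \emph{depth} of $u$ is the least $s\geq n$ such that $u$ vanishes on $I^{s+}$, or equivalently factors through $I/I^{s+}$. The sum of two functions of different depths has the larger depth. A character has integral depth.

For an integer $0\leq b<n$, let
\[
T_b:=(X_n\otimes X_b)\oplus Y_{(n+b)/p}.
\]
If $b>0$ and $p\mid b$, then $T_b=T_{b-1}$. If $p\nmid b$, define additive maps $h_k\colon T_b/T_{b-1}\to\F$ by
\begin{align*}
h_k(t,\xi)&:=\textstyle\sum_i\lc_n(\xi_i)^{p^k}\lc_b(\eta_i)&&(k\geq1),\\
h_0(t,\xi)&:=\textstyle\sum_i\lc_n(\xi_i)\lc_b(\eta_i)-b\lc_{(n+b)/p}(\xi)^p&&(p\mid n+b).
\end{align*}
We put $h_0:=0$ if $p\nmid n+b$. For $k\geq1$, we also write $h_k(t)$.

\begin{lemma}\label{std}
Let $0<b<n$ and $p\nmid b$. Let $B\subset X_n$ be a subspace of dimension $j\geq1$ on which $\lc_n$ is injective. Let $t\in B\otimes X_b$ satisfy $t\notin B\otimes X_{b-1}$ and $h_k(t)=0$ for $0<k<j$. Then there is a function $u$ of depth $n+b/p^j$ such that
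\[
Du\equiv t\bmod B\otimes X_{b-1},\qquad\partial u\in T_b,\qquad h_0(\partial u)=0.
\]
\end{lemma}
\begin{proof}
Let $E/K$ be cut out by $B$, with group $G$. It has the single break $n$. Take a totally ramified Galois model $E_0/K_0$ and a Frobenius element $\varphi\in W_{E_0}$. Then $\varphi$ acts trivially on $G$. Also, $\varphi-1$ is surjective on $Y_{n+b}(E)$, since it is so on each graded piece $\F$. Hence
\begin{equation}\label{lang}
\text{every $\varphi$-invariant homomorphism from $Y_{n+b}(E)$ is zero.}
\end{equation}

Let $\chi\in Y_{n+b}(E)$. By Lemma \ref{cft}, $\chi^g-\chi$ is the restriction of a unique $\eta_g\in Y_b$. In particular, it is $G$-invariant. So $g\mapsto\eta_g$ is a homomorphism, and $t_\chi(g,g'):=\eta_g(g')$ belongs to $B\otimes X_b$.

Choose coset representatives $g_a$ of $I_E$ in $I$, and put $u_0(xg_a):=\chi(x)$ for $x\in I_E$. For $g\in I$, we have
\[
u_0(xg)=u_0(g)+\chi(x),\qquad u_0(gx)=u_0(g)+\chi(x)+\eta_g(x).
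\]
Therefore the cocycle $Du_0-t_\chi$ factors through $G\times G$. Its class in $H^2(G,\QZ)$ is independent of the representatives and additive in $\chi$. It vanishes by \eqref{lang}. Correcting $u_0$ by a function on $G$, we obtain $u$ with $Du=t_\chi$. Then $u(1)=0$, so $u|_{I_E}=\chi$.

Such a $u$ is unique up to $B$. Hence the character $pu$ depends additively on $\chi$. Since $n+b<2e^*\leq e_E^*$, its restriction $p\chi$ lies in $Y_{(n+b)/p}(E)$. As $(n+b)/p<n$, Lemma \ref{cft}(2) gives $pu\in Y_{(n+b)/p}\oplus B$. The $B$-component is zero by \eqref{lang}. Thus $\partial u\in T_b$.

Put $\lambda:=\lc_{n+b}(\chi)$, and write $t_\chi=\sum\xi_i\otimes\eta_{g_i}$ with dual bases of $B$ and $G$. We have $\lc_b(\eta_g)=b\lambda\theta(g)$. Apply Lemmas \ref{cft}(3) and \ref{dual} to $r_{E/K}$, whose exponents range from $-j$ to $0$. This gives
\[
\sum_i\lc_n(\xi_i)^{p^k}\lc_b(\eta_{g_i})=\begin{cases}b\lambda&\text{if }k=0,\\0&\text{if }0<k<j.\end{cases}
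\]
If $p\mid n+b$, then $\lc_{(n+b)/p}(pu)^p=\lambda$ by Lemma \ref{pmult}(1). So $h_0(\partial u)=0$.

By Moore's lemma, the $j$ sums above are coordinates on $B\otimes(X_b/X_{b-1})$. Hence $t_\chi\equiv t$ for a suitable $\lambda\neq0$. Finally, $I^v=I_E^{n+p^j(v-n)}$ for $v>n$, so $u$ has depth $n+b/p^j$.
\end{proof}

Let $s>n$ be real. We define
\[
\cl_s\colon T_{n-1}\to H^2(I/I^{s+},\F_p);\quad(t,\xi)\mapsto[t-D\widetilde\xi\,],
\]
where $\widetilde\xi$ is a continuous function on $I/I^{s+}$ with $p\widetilde\xi=\xi$. Its kernel $N_s$ consists of the elements of $T_{n-1}$ of the form $\partial u$ with $u$ of depth at most $s$. By Lemma \ref{pmult}(1), we have $T_0\subset N_s$.

For $p\nmid b$, let $\Sigma_b(s)$ consist of the integers $k\geq1$ with $n+b/p^k>s$, together with $0$ if $p\mid n+b$ and $(n+b)/p>a(s)$.

\begin{proposition}\label{key}
Let $0<b<n$, $p\nmid b$ and $z\in T_b$. Then $z\in T_{b-1}+N_s$ if and only if $h_k(z)=0$ for all $k\in\Sigma_b(s)$. In particular, $T_{b'}\subset N_s$ whenever $0\leq b'<n$ and $n+b'\leq s$.
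\end{proposition}
\begin{proof}
Let $j\geq1$ be minimal with $n+b/p^j\leq s$. For $k=1,\dots,j-1$ in turn, we subtract from $z$ an element $\partial u_{b,k}$ so as to make $h_1,\dots,h_k$ vanish. By Moore's lemma and Lemma \ref{std} with $\dim B=k$, we can take $u_{b,k}$ to be zero if $h_k$ already vanishes, and of depth $n+b/p^k$ otherwise.

We claim that the remaining tensor is, modulo $X_n\otimes X_{b-1}$, a sum of tensors as in Lemma \ref{std} with $\dim B=j$. Fix $B_0\subset X_n$ of dimension $j-1$ on which $\lc_n$ is injective. The $\xi$ with $\lc_n\xi\notin\lc_nB_0$ generate $X_n$. For each term $\xi\otimes\eta$ with such a $\xi$, choose $t'\in B_0\otimes X_b$ with the same $h_1,\dots,h_{j-1}$. Then $\xi\otimes\eta-t'$ is of the required kind, or lies in $X_n\otimes X_{b-1}$. The sum of the $t'$ is killed by $h_1,\dots,h_{j-1}$, so it lies in $B_0\otimes X_{b-1}$. This proves the claim.

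The functions attached to these tensors by Lemma \ref{std} have depth at most $s$, and we subtract their images under $\partial$ as well. None of the subtractions changes $h_0$. Moreover, $(0,\xi)\in T_b$ lies in $N_s$ if $\xi\in Y_{a(s)}$. We obtain
\begin{equation}\label{normal}
z\equiv\sum_{0<k<j}\partial u_{b,k}+(0,\xi_b)\mod T_{b-1}+N_s.
\end{equation}
Here $\xi_b$ has conductor $(n+b)/p$ if $0\in\Sigma_b(s)$ and $h_0(z)\neq0$, and $\xi_b=0$ otherwise. All the $u_{b,k}$ and $\xi_b$ vanish exactly when $h_k(z)=0$ for all $k\in\Sigma_b(s)$. This proves the sufficiency.

Conversely, let $z\in T_{b-1}+N_s$. We apply \eqref{normal} repeatedly, down to $T_0$. This extends the terms for $b$ to a relation
\[
\sum_{b'\leq b}\Bigl(\sum_k\partial u_{b',k}+(0,\xi_{b'})\Bigr)=\partial u
\]
with $u$ of depth at most $s$. The function $u-\sum u_{b',k}$ is a character. The non-zero $u_{b',k}$ have depths $n+b'/p^k>s$, which are distinct and non-integral because $p\nmid b'$. So all the $u_{b',k}$ vanish. Then $u\in Y_s$, and $\sum\xi_{b'}=pu\in Y_{a(s)}$. The non-zero $\xi_{b'}$ have distinct conductors greater than $a(s)$, so they vanish as well.

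The last claim holds because $\Sigma_{b'}(s)$ is empty if $n+b'\leq s$.
\end{proof}

\subsection{Successive approximation}\label{s42}
Write $(V,\omega)$ for $(V_R,\omega_{S_R})$. The extension $H_R$ of $V$ by $Z$ has a section $\varsigma$ with a bilinear cocycle $\Phi$, and $\omega(x,y)=\Phi(x,y)-\Phi(y,x)$. For odd $p$, we take $\Phi=\omega/2$. For $p=2$, every class in $H^2(V,\F_2)$ is represented by a bilinear form.

We regard $c\in X_n\otimes V$ as a homomorphism $I\to V$. The obstruction to lifting it to $I/I^{s+}\to H_R$ is
\[
o_s(c):=[\Phi(c,c)]\in H^2(I/I^{s+},\F_p).
\]
The map $o_s$ is $\sH$-equivariant, because $\sH$ acts on $H_R$ and fixes $Z$. For $\delta\in X_{n-1}\otimes V$, the graded commutativity of cup products gives
\begin{equation}\label{quad}
o_s(c+\delta)=o_s(c)+\cl_s\bigl(\omega(c,\delta)+\Phi(\delta,\delta),0\bigr).
\end{equation}
From now on, we set $s:=(1+p^{-e})n$ and $J_b:=\cl_s(T_b)$.

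\begin{lemma}\label{start}
There is $c_*\in X_n\otimes V$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] For every non-zero linear form $\xi$ on $V$, we have $\lc_n(\xi\circ c_*)\neq0$.
\item[{\rm(2)}] The class of $c_*$ modulo $X_{n-1}\otimes V$ is $\sH$-invariant.
\item[{\rm(3)}] We have $o_s(c_*)\in J_{n-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a Lagrangian $L\subset V$, and write $S_R=r_L^*\lambda r_L$. Put $U:=r_L(V)$. Choose $B\subset X_n$ which $\lc_n$ maps isomorphically onto $\Ker r_U^*$, and let $E/K$ be cut out by $B$. By Lemma \ref{cft}(3), we have $r_{E/K}=r_U$. So $\theta_{E/K}$ has image $U$.

Choose $\chi\in Y_{2n}(E)$ with $\lc_{2n}\chi=-\lambda/n$, and put $\rho:=\Ind_{I_E}^I\psi\circ\chi$. The characters $\chi^g-\chi\in Y_n(E)$ have distinct leading coefficients. Hence $\rho$ is irreducible. It is trivial on $I^{s+}$, and has Swan conductor $(p^e+1)n$.

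Let $B'\subset Y_n$ be the set of characters restricting to some $\chi^g-\chi$. By Lemma \ref{cft}(2), it has $p^{2e}$ elements, and the non-zero ones have conductor $n$. Twisting by any of them fixes $\rho$. Therefore $\End(\rho)$ is their direct sum, and $B'$ is the group of all self-twists of $\rho$. We have $pB'\subset B'\cap Y_{n-1}=0$. So the projective image $\Gal(M/K)$ of $\rho$ is elementary abelian with the single break $n$.

Proposition \ref{read} gives $S=r_{M/E}^*\lambda r_{M/E}$. By Lemma \ref{cft}(2), we have $\Ker r_{M/E}^*=\lambda U=\Ker r_L^*$. Hence $r_{M/E}=r_L$ and $S=S_R$. Let $c_*\colon I\to V$ be given by $\theta_{M/K}$. Then (1) holds.

We show (2). For $\sigma\in W_F$, the conjugate $\sigma c_*$ is given by $\theta_{\sigma(M)/K}$, whose image is again $V$. By Lemma \ref{cft}(3), both $\lc_n(\xi\circ c_*)$ and $\lc_n(\xi\circ\sigma c_*)$ equal the unique $y\in\Ker r_V^*$ with $\xi=\langle\,\cdot\,,y\rangle_{r_V}$.

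We show (3). Since the commutator forms agree, we may write
\[
\rho(g)=\psi(u(g))\,\rho_{\psi,R}(\varsigma(c_*(g)))
\]
with a function $u\colon I/I^{s+}\to\QZ$. Then $Du=\Phi(c_*,c_*)$. It suffices to prove $pu\in Y_{(2n-1)/p}$, for then $o_s(c_*)=\cl_s(0,-pu)$.

Let $L'$ be any Lagrangian, with $E',\chi',\lambda'$ as in Proposition \ref{read}(3). The $p$-th power of the displayed formula is scalar. On $I_{E'}$, it gives
\[
pu=\begin{cases}p\chi'&\text{if }p\neq2,\\ 2\chi'-\varsigma(c_*(\cdot))^2&\text{if }p=2.\end{cases}
\]
If $p\neq2$, this lies in $Y_{2n/p}(E')=Y_{(2n-1)/p}(E')$. If $p=2$, both terms lie in $Y_n(E')$ and have the leading coefficient $\lambda'^{1/2}$, by Lemmas \ref{pmult}(1), \ref{square} and \ref{cft}(3). So the same conclusion holds.

By Lemma \ref{cft}(2), we obtain $pu\in Y_{(2n-1)/p}\oplus B'$, and the $B'$-component vanishes on $L'$. Since the Lagrangians span $V$, this component is zero.
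\end{proof}

We use two facts on $\sH=\mu_d\rtimes\Z$. First, $H^2(\sH,\cdot)$ vanishes on $\F_p[\sH]$-modules, since $p\nmid d$. Second, Lang's theorem shows that $H^1(\sH,\cdot)$ vanishes on finite-dimensional $\F$-vector spaces with a semilinear action, and hence on successive extensions of them. By Lemma \ref{pmult}(2), this applies to $X_a$ and $X_a\otimes V$ for $a<e^*$.

\begin{proposition}\label{newton}
There is an $\sH$-invariant $c\in c_*+X_{n-1}\otimes V$ with $o_s(c)=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{start}(2) and the vanishing of $H^1$, this coset contains an invariant $c$. By Lemma \ref{start}(3) and \eqref{quad}, we have $o_s(c)\in J_{n-1}$. Since $J_0=0$, it suffices to pass from $o_s(c)\in J_b$ to $o_s(c)\in J_{b-1}$. We may assume $p\nmid b$.

By Proposition \ref{key}, the $h_k$ with $k\in\Sigma_b(s)$ embed $J_b/J_{b-1}$ in $\F^{\Sigma_b(s)}$. Note that $\Sigma_b(s)\subset\{0,\dots,e-1\}$. Take a basis $(v_i)$ of $V$. The elements $y_i:=\lc_n(\omega(c,v_i))$ are independent over $\F_p$ by Lemma \ref{start}(1).

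Let $\delta=\sum\eta_i\otimes v_i\in X_b\otimes V$. All the $h_k$ vanish on $(\Phi(\delta,\delta),0)$, because $b<n$. Hence \eqref{quad} gives
\[
h_k(o_s(c+\delta))=h_k(o_s(c))+\sum_iy_i^{p^k}\lc_b(\eta_i)\qquad(k\in\Sigma_b(s)).
\]
By Moore's lemma, the set of $\delta$ with $o_s(c+\delta)\in J_{b-1}$ is the inverse image of a non-empty affine $\F$-subspace of $(X_b/X_{b-1})\otimes V$. This set is $\sH$-stable, since $c$ is invariant and $J_{b-1}$ is stable. By the vanishing of $H^1$, it contains an invariant $\delta$. We replace $c$ by $c+\delta$.
\end{proof}

\subsection{Extension to the Weil group}
\begin{proposition}\label{exist}
A homomorphism of type $(R,m)$ exists if and only if $n<e^*$.
\end{proposition}
\begin{proof}
Such a homomorphism gives an element of $X$ of conductor $n$. Hence $n\leq e^*$ by Lemma \ref{pmult}(2). Equality is impossible, since $p\nmid n$.

Assume $n<e^*$, and take $c$ as in Proposition \ref{newton}. As $H^2(\sH,V)=0$, it extends to a cocycle $c\colon W_F\to V$. We show that, after modifying $c$ if necessary, the homomorphism $(c,\kappa_\nu)\colon W_F\to\Gamma/Z$ has a lift $\Theta$ which is trivial on $I^{s+}$. For $n<s'<e^*$, the groups $H^1(\sH,X_{s'})$ and $H^2(\sH,\F_p)$ vanish. So the Hochschild--Serre spectral sequence gives an injection
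\begin{equation}\label{hs}
H^2(W_F/I^{s'+},\F_p)\hookrightarrow H^2(I/I^{s'+},\F_p).
\end{equation}
This settles the case $s<e^*$.

Let $s\geq e^*$, so that $F$ has characteristic zero and $X=X_s$. Two lifts of $c|_I$ differ by an element of $X$. Hence, as long as $o_s(c|_I)=0$, every lift is trivial on $I^{s+}$. Extend $c$ by continuity to the absolute Galois group $G_F$, and let $O(c)\in H^2(G_F,\F_p)$ be the obstruction to lifting it to a cocycle with values in $H_R$. We need to arrange $O(c)=0$.

By local duality, we may assume that $F$ contains the $p$-th roots of unity. Then $H^2(G_F,\F_p)\simeq\F_p$, and $b:=e^*-n$ is an integer prime to $p$ with $0<b\leq n/p^e$.

Take a finite Galois extension $K_0/F$ with $K=K_0F^{\rm ur}$ such that $G_{K_0}$ acts trivially on $V$. Let $0\neq v\in V$. The character $\omega(c,v)$ of $G_{K_0}$ is non-zero on some unit of level $n$. The Kummer character $\eta$ of this unit has conductor at most $e^*-n=b$, and $\omega(c,v)\cup\eta\neq0$. Put $\delta:=\mathrm{cor}_{K_0/F}(\eta\otimes v)$. Then $\delta|_I\in X_b\otimes V$. Since corestriction is injective on local Brauer groups, we have $c\cup_\omega\delta\neq0$.

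Let $i\in\F_p$. As $n+b\leq s$, Proposition \ref{key} and \eqref{quad} give $o_s((c+i\delta)|_I)=0$. Next, put $s':=e^*-1/2$. We have $T_{b-1}\subset N_{s'}$, and all the $h_k$ on $T_b$ vanish on $X_b\otimes X_b$. Hence $o_{s'}(i\delta|_I)=0$ by Proposition \ref{key}, and $O(i\delta)=0$ by \eqref{hs}.

The connecting map of a central extension is quadratic, and its polarization is, up to sign, the cup product for the commutator form (\cite{Za}). Thus $O(c+i\delta)=O(c)\pm i\,(c\cup_\omega\delta)$. This vanishes for a suitable $i$, and we obtain $\Theta$.

It remains to check \eqref{type}. By Lemma \ref{start}(1), we have $c(I^n)=V$. Hence $\Theta(I^n)=H_R$, as $Z$ is the commutator subgroup. Clearly $\Theta(I^{n+})\subset Z$. Write $\rho_{\psi,R}\circ\Theta|_I=\Ind_{I_E}^I\psi\circ\chi$ by means of a Lagrangian. For $g\neq1$, the character $\chi^g-\chi$ has conductor $n$. So $\Sw(\chi)\geq2n$ by Lemma \ref{cft}(1). Thus $\Theta$ is non-trivial on $I_E^{2n}=I^s$.
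\end{proof}

\section{Imprimitivity and quotients of $C_R$}\label{s5}
In this section, we compare decomposability with the conditions (a) and (b) of Theorem \ref{main}. We write $d:=d_{R,m}$.

\subsection{Quotient attached to a factorization}
For odd $p$, the following is proved in \cite[\S4]{Ts} by taking successive quotients of degree $p$. The argument here treats all $p$.

\begin{proposition}\label{quot}
The pair $(S_R,m/d_R)$ is decomposable if and only if {\rm(a)} or {\rm(b)} holds.
\end{proposition}
\begin{proof}
In $\F_q[x^{1/p^\infty},y^{1/p^\infty}]$, write $z\sim z'$ if $z-z'$ lies in the image of $\wp$. The condition (a) gives
\begin{equation}\label{as}
xR(x)=r(x)R_1(r(x))+\wp(\Delta(x))
\end{equation}
with $r$ separable of degree $>1$. Polarizing, we obtain $yS_R(x)\sim y\,(r^*S_{R_1}r)(x)$. So $S_R=r^*S_{R_1}r$ by \eqref{hom}. Under (b), a root in $\F_q^\times$ spans a totally isotropic submodule, and Corollary \ref{aniso}(2) applies.

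Conversely, let $S_R=r^*S_1r$ be as in Definition \ref{adm}(2), and assume that (b) fails. By uniqueness, $S_1$ is defined over $\F_q$, and $\alpha S_1\alpha=S_1$ for $\alpha\in\mu_d$. Write $S_1=R_0+R_0^*+s_0$, where $R_0$ has only positive exponents and $s_0\in\F_q$.

It suffices to find $R_1$ over $\F_q$ with $\alpha R_1\alpha=R_1$ for $\alpha\in\mu_d$ and $xR(x)\sim r(x)R_1(r(x))$. Indeed, $d\mid d_{R_1}$ then holds, and the element $\Delta$ in \eqref{as} is a polynomial because $\wp(\Delta)$ is. The morphism in (a) is a base change of $r\colon\mathbb A^1\to\mathbb A^1$, so it is finite \'etale of degree $>1$.

If $p\neq2$, take $R_1:=R_0+s_0/2$. Then
\[
2xR(x)\sim xS_R(x)\sim r(x)S_1(r(x))\sim2r(x)R_1(r(x)).
\]

Let $p=2$. A self-adjoint $A$ over $\F_q$ with constant term $A_0$ satisfies $zA(z)\sim A_0^{1/2}z$. If $d>1$ and $\alpha A\alpha=A$ for $\alpha\in\mu_d$, then $A_0=0$. If $d=1$, the failure of (b) shows that $r$ is bijective on $\F_q$. So is its transpose $r^*$ for the trace form. Now
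\[
0\sim xS_R(x)\sim r(x)S_1(r(x))\sim s_0^{1/2}r(x)\sim r^*(s_0^{1/2})x.
\]
Thus $r^*(s_0^{1/2})=0$ by \eqref{hom}, and $s_0=0$ in both cases.

It follows that $A:=R-r^*R_0r$ is self-adjoint, and
\[
xR(x)-r(x)R_0(r(x))\sim xA(x)\sim A_0^{1/2}x.
\]
If $d>1$, then $A_0=0$, and we take $R_1:=R_0$. If $d=1$, choose $b\in\F_q$ with $r^*(b)=A_0^{1/2}$. Since $b^2r(x)^2\sim r^*(b)x$, we can take $R_1(x):=R_0(x)+b^2x$.
\end{proof}

\begin{example}\label{counter}
Let $q=2$ and $e\geq1$. The constant term of $(\phi+\phi^{-1})^e$ is zero, since $\binom{2j}{j}$ is even for $j\geq1$. So this element is $S_R$ for some $R$ over $\F_2$. The coefficient $a_0$ is free, and we choose it so that $R(1)=1$. Take $m:=d_R$. Then \eqref{range} holds for every $F$ with residue field $\F_2$. Since $1\in V_R$, the condition (b) holds.

Suppose that (a) holds. The operator $\phi$ is unipotent on $V_R$, and $\Ker r$ is a non-zero stable subspace. Hence $r(1)=0$. Substituting $x=1$ in \eqref{as} gives $1=\wp(\Delta(1))=0$, which is absurd.
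\end{example}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{main}]
The claim (1) is Proposition \ref{exist}. By Lemma \ref{proj}, the representation $\tau_{\psi,\Theta}$ is associated to $(S_R,m/d_R)$. By Theorem \ref{koch} and Corollary \ref{aniso}(2), it is imprimitive exactly when this pair is decomposable. So (2) follows from Proposition \ref{quot}. The claim (3) is Example \ref{counter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first equivalence in (1) follows from Theorem \ref{koch} and Corollaries \ref{carayol} and \ref{aniso}(2).

Let $(S,\nu)$ be admissible with $\nu=n/d$. If $p=2$ and $d>1$, the constant term of $S$ vanishes. Hence, outside the excluded case, we can write $S=S_R$ with $d\mid d_R$. Then $m:=\nu d_R$ is an integer prime to $p$, and (b) does not hold. The second equivalence follows from Lemma \ref{proj} and Proposition \ref{quot}.

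The claim (2) follows from Theorem \ref{koch} and Proposition \ref{cw}.
\end{proof}

\begin{thebibliography}{ITT2}
\bibitem[Ab]{Ab} V. Abrashkin, Ramification filtration of the Galois group of a local field, Amer. Math. Soc. Transl. Ser. 2, 166 (1995).
\bibitem[BH1]{BH1} C. J. Bushnell and G. Henniart, Local Langlands correspondence and ramification for Carayol representations, arXiv:1611.09258.
\bibitem[BH2]{BH2} C. J. Bushnell and G. Henniart, Tame multiplicity and conductor for local Galois representations, Tunis. J. Math. 2 (2020), 337--357.
\bibitem[GV]{GV} G. van der Geer and M. van der Vlugt, Reed--Muller codes and supersingular curves. I, Compositio Math. 84 (1992), 333--367.
\bibitem[Go]{Go} D. Goss, Basic structures of function field arithmetic, Springer, 1996.
\bibitem[IT]{IT} N. Imai and T. Tsushima, Local Galois representations of Swan conductor one, arXiv:1509.02960.
\bibitem[ITT1]{ITT1} T. Ito, D. Takeuchi and T. Tsushima, The $L$-polynomials of van der Geer--van der Vlugt curves in characteristic $2$, arXiv:2505.22036.
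\bibitem[ITT2]{ITT2} T. Ito, D. Takeuchi and T. Tsushima, Factorization of additive polynomials and van der Geer--van der Vlugt curves in characteristic $2$, arXiv:2605.16729.
\bibitem[K]{K} H. Koch, Classification of the primitive representations of the Galois group of local fields, Invent. Math. 40 (1977), 195--216.
\bibitem[Se]{Se} J.-P. Serre, Local fields, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem[Ts]{Ts} T. Tsushima, Local Galois representations associated to additive polynomials, arXiv:2305.06060.
\bibitem[Za]{Za} Yu. G. Zarhin, Noncommutative cohomology and Mumford groups, Mat. Zametki 15 (1974), 415--419.
\bibitem[Zi]{Zi} E.-W. Zink, Ramification in local Galois groups: the second central step, Pure Appl. Math. Q. 5 (2009).
\end{thebibliography}
\end{document}
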